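\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newcommand{\FF}{\operatorname{FF}}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\E}{\mathbb{E}}

\title{Asymptotically Exact Bounds for Random-Order First-Fit\\ on Planar and Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-Fit colours the vertices of a graph one at a time, giving each vertex the smallest positive integer not already used on a neighbour. We show that, when the vertices arrive in uniformly random order, First-Fit uses at most $(1+o(1))\log n/\log\log n$ colours in expectation on every $n$-vertex planar graph. The bound is tight, including its leading constant. It also holds for every graph that contains no subdivision of $K_h$, where $h=(\log n)^{o(1)}$, and hence for graphs of bounded treewidth and for every proper minor-closed class.

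Degenerate graphs behave differently. For each fixed $d$, the largest expected number of colours on an $n$-vertex $d$-degenerate graph is $(d+o(1))\log n/\log\log n$, and this is attained by bipartite graphs. These results answer a question of Bosek, Gutowski, Laso\'n, and Przyby{\l}o, who treated forests.
\end{abstract}

\section{Introduction}

The \emph{First-Fit colouring} of a graph $G$, for a given ordering of its vertices, is the colouring $\varphi:V(G)\to\{1,2,\ldots\}$ in which $\varphi(v)$ is the smallest colour that appears on no neighbour preceding $v$. Let $\FF(G)$ be the number of colours used when the ordering is chosen uniformly at random. Throughout, $\log$ is the natural logarithm and
\[
  L(n):=\frac{\log n}{\log\log n}.
\]

An adversary who chooses the ordering can force $\Theta(\log n)$ colours on an $n$-vertex tree. Bosek, Gutowski, Laso\'n, and Przyby{\l}o determined how much a random ordering helps.

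\begin{oldthm}[\cite{BGLP}]\label{forests}
The maximum of $\E[\FF(G)]$ over all $n$-vertex forests $G$ is $(1+o(1))L(n)$.
\end{oldthm}

They ask what happens in larger classes, in particular for graphs of bounded treewidth and for $d$-degenerate graphs.\footnote{A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. Graphs of treewidth at most $d$ are $d$-degenerate, and planar graphs are $5$-degenerate.} Against an adversary these two classes behave alike: the worst case is $\Theta(d\log n)$ colours both for treewidth $d$ and for degeneracy $d$ \cite{Irani,AS}. We show that a random ordering separates them. For treewidth, and much more generally, the leading constant is the same as for forests.

\begin{thm}\label{main}
Let $h=h(n)=(\log n)^{o(1)}$. Every $n$-vertex graph $G$ that contains no subdivision of $K_h$ has $\E[\FF(G)]\le(1+o(1))L(n)$. In particular, the maximum of $\E[\FF(G)]$ is $(1+o(1))L(n)$ over $n$-vertex planar graphs, and over $n$-vertex graphs of treewidth at most $t$ for any $1\le t\le(\log n)^{o(1)}$.
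\end{thm}

For degeneracy, the factor $d$ remains.

\begin{thm}\label{degenerate}
For each fixed integer $d\ge1$, the maximum of $\E[\FF(G)]$ over all $n$-vertex $d$-degenerate graphs $G$ is $(d+o(1))L(n)$. The same holds if $G$ is also required to be bipartite.
\end{thm}

The extremal graphs in both theorems are bipartite. So the worst-case ratio between $\E[\FF(G)]$ and the chromatic number is $(\frac12+o(1))L(n)$ for planar graphs and graphs of bounded treewidth, and $(\frac d2+o(1))L(n)$ for $d$-degenerate graphs.

The upper bound in Theorem~\ref{main} comes from the following tail bound.

\begin{thm}\label{tail}
There is an absolute constant $C$ such that, for all integers $h,k\ge3$ and every $n$-vertex graph $G$ that contains no subdivision of $K_h$,
\[
  \Pr[\FF(G)\ge k]\le n\left(\frac{(h\log k)^C}{k}\right)^{k}.
\]
\end{thm}

A minor-closed class that omits some forest has bounded pathwidth \cite{RS}, and First-Fit uses at most $8(p+1)$ colours on a graph of pathwidth $p$, in any order \cite{DJW}. Theorems~\ref{forests} and~\ref{main} therefore give the answer for every proper minor-closed class.

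\begin{cor}
Let $\mathcal G$ be a proper minor-closed class. The maximum of $\E[\FF(G)]$ over $n$-vertex graphs $G\in\mathcal G$ is $(1+o(1))L(n)$ if $\mathcal G$ contains all forests, and is $O(1)$ otherwise.
\end{cor}

\subsection{Related Work}

Table~\ref{summary} compares our results with the best earlier bounds that we know of.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|l|}\hline
Graph class & Earlier lower & Earlier upper & Exact asymptotics & Ref.\\ \hline
Forests & $(1-o(1))L(n)$ & $(1+o(1))L(n)$ & $(1+o(1))L(n)$ & \cite{BGLP}\\ \hline
Planar & $(1-o(1))L(n)$ & $O(\log n)$ & $(1+o(1))L(n)$ & Thm.~\ref{main}\\
Treewidth $t$ & $(1-o(1))L(n)$ & $O(t\log n)$ & $(1+o(1))L(n)$ & Thm.~\ref{main}\\
No $K_h$-subdivision & $(1-o(1))L(n)$ & $O(h^2\log n)$ & $(1+o(1))L(n)$ & Thm.~\ref{main}\\
$d$-degenerate & $(1-o(1))L(n)$ & $O(d\log n)$ & $(d+o(1))L(n)$ & Thm.~\ref{degenerate}\\ \hline
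\end{tabular}
\caption{The maximum of $\E[\FF(G)]$ over $n$-vertex graphs, for fixed $t,d\ge1$ and $h\ge3$. Below the first row, the earlier lower bounds come from forests and the earlier upper bounds hold for every ordering \cite{Irani}.}
\label{summary}
\end{table}

\subsubsection{Adversarial Orderings}

The largest number of colours that First-Fit uses over all orderings of $G$ is the \emph{Grundy number} of $G$. Every online algorithm can be forced to use $\Omega(\log n)$ colours on trees \cite{GL}. Irani \cite{Irani} proved that First-Fit uses $O(d\log n)$ colours on $d$-degenerate graphs and that no online algorithm does asymptotically better. Albers and Schraink \cite{AS} gave matching lower bounds for chordal graphs, planar graphs and graphs of bounded treewidth.

\subsubsection{Random Orderings}

Ku\v{c}era \cite{Kucera} showed that First-Fit can perform very badly on general graphs even in random order. Frei et al.\ \cite{Frei} also obtained an $O(L(n))$ bound for colouring trees in random order.

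We use two ideas from the proof of Theorem~\ref{forests} in \cite{BGLP}. One is to count paths whose vertices arrive in order. The other is to give each colour its own time window and to use many copies of each subtree, so that some copy arrives on schedule.

What forests lack is the possibility of \emph{sharing}: one vertex of high colour may supply that colour to a huge number of vertices that each go on to support others. Our lower bound shows how to exploit sharing in a degenerate graph. Our upper bound shows that sharing has a negligible effect when a topological minor is excluded.

\subsection{Outline}

Section~\ref{prelim} collects definitions and known results. Section~\ref{lower} constructs the graphs for the lower bound in Theorem~\ref{degenerate}. For $d=1$ these are forests, so they also give the lower bounds in Theorem~\ref{main}. Section~\ref{upper} proves the upper bounds, and Section~\ref{discussion} lists some open problems.

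\section{Preliminaries}\label{prelim}

All graphs are finite and simple. For $Y\subseteq V(G)$, let $N[Y]$ be the set of vertices that lie in $Y$ or have a neighbour in $Y$. A graph is $d$-degenerate if and only if it has an acyclic orientation in which every out-degree is at most $d$.

We generate the random ordering by giving each vertex $v$ an independent \emph{arrival time} $\tau(v)$, uniform in $(0,1]$. We may assume that the arrival times are distinct. A neighbour $u$ of $v$ is \emph{earlier} if $\tau(u)<\tau(v)$. The resulting First-Fit colouring is always denoted by $\varphi$.

\begin{obs}\label{witness}
Every vertex $v$ has an earlier neighbour of each colour $1,\ldots,\varphi(v)-1$.
\end{obs}

The next observation turns tail bounds into bounds on expectations.

\begin{obs}\label{expectation}
Let $1\le\lambda\le\log\log n$, and let $X$ be a non-negative integer random variable with $\Pr[X\ge k]\le ne^{-\lambda k}$ for all integers $k\ge L(n)$. Then $\E[X]\le(\log n)/\lambda+2$.
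\end{obs}

\begin{proof}
Let $k_0:=(\log n)/\lambda\ge L(n)$. Then $\E[X]=\sum_{k\ge1}\Pr[X\ge k]\le k_0+\sum_{k\ge k_0}e^{-\lambda(k-k_0)}\le k_0+2$.
\end{proof}

\subsection{Binomial Trees}

The \emph{binomial tree} $T_1$ is a single vertex. For $c\ge 2$, the rooted tree $T_c$ is obtained from two copies of $T_{c-1}$ by making the root of one a child of the root of the other. Thus $T_c$ has $2^{c-1}$ vertices, and the children of its root are the roots of copies of $T_1,\ldots,T_{c-1}$.

An induced copy of $T_c$ \emph{hangs from} a vertex $v$ if the only edge leaving the copy joins its root to $v$. The copy is \emph{sorted by time $\beta$} if all its vertices arrive by time $\beta$ and each of them arrives after its children.

\begin{lem}\label{binomial}
Let $T$ be a copy of $T_c$, with root $\rho$, that hangs from $v$, and let $0<\beta\le1$.
\begin{enumerate}[label=(\alph*),nosep]
\item $T$ is sorted by time $\beta$ with probability $2(\beta/2)^{2^{c-1}}$.
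\item If $\rho$ arrives before $v$, then $\varphi(\rho)\le c$, with equality if $T$ is sorted by time $\beta$.
\item If $\varphi(\rho)\ge b-1$ for an integer $b\ge4$, then at least $2^{b-4}$ vertices of $T$ arrive before $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The probability $p_c$ in (a) satisfies $p_1=\beta$ and, by the symmetry between the two halves of $T_c$, $p_c=p_{c-1}^2/2$. This gives (a).

If $\rho$ arrives before $v$, its earlier neighbours are among its $c-1$ children. If $T$ is sorted then, by induction, these children are earlier and have colours $1,\ldots,c-1$. This gives (b).

For (c), consider a non-root vertex of $T$ that has colour $j$ and arrives before its parent. It has earlier children of colours $1,\ldots,j-1$. By induction, at least $1+\sum_{i=1}^{j-1}2^{i-1}=2^{j-1}$ vertices of its subtree arrive no later than it does. Now $\rho$ has earlier neighbours of colours $b-2$ and $b-3$. At least one of them is a child of $\rho$, and (c) follows.
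\end{proof}

\subsection{Excluded Subdivisions and Weak Colouring Numbers}

\begin{thm}[\cite{BT,KS}]\label{density}
For each $h\ge3$ there is a positive integer $d_h=O(h^2)$ such that every graph that contains no subdivision of $K_h$ is $d_h$-degenerate.
\end{thm}

Let $\prec$ be a linear order on $V(G)$. A vertex $x$ is \emph{weakly $r$-reachable} from $v$ if some path of length at most $r$ from $v$ to $x$ has $x$ as its $\prec$-minimum vertex. In particular, $v$ is weakly $r$-reachable from itself. The \emph{weak colouring number} $\wcol_r(G)$ is the least $w$ for which there is an order such that at most $w$ vertices are weakly $r$-reachable from each vertex. We need only a crude bound.

\begin{lem}[\cite{GKRSS,Dvorak,KY}]\label{wcol}
If $h\ge 3$, $r\ge1$ and $G$ contains no subdivision of $K_h$, then $\wcol_r(G)\le(hr)^{O(r^2)}$, where the implied constant is absolute.
\end{lem}

This combines three known inequalities between the generalized colouring numbers. If every topological minor of $G$ has edge density at most $a\ge 1$, then the $r$-admissibility of $G$ satisfies $\operatorname{adm}_r(G)=O(ra^3)$ \cite{GKRSS}, and Theorem~\ref{density} lets us take $a=d_h$. The strong colouring number satisfies $\operatorname{col}_r(G)\le(\operatorname{adm}_r(G)+1)^r$ \cite{Dvorak}. Finally, $\wcol_r(G)\le\operatorname{col}_r(G)^r$ \cite{KY}.

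\section{Lower Bounds}\label{lower}

In this section we prove the lower bound in Theorem~\ref{degenerate}. To reach colour $k$ in a tree, one uses $k$ levels with a branching factor of about $k$. Suppose instead that we had a set of \emph{hubs}, one of each colour, that had already arrived. Each tree vertex could be joined to $d-1$ hubs as well as to its parent. Each level would then gain $d$ colours, and about $k^{k/d}$ vertices would suffice.

There are two obstacles. First, the hubs must acquire their own colours. We build them in a bounded number of stages, each of which uses the hubs of the previous stage and goes a little further. Second, a hub has so many neighbours that one of them is liable to take its colour before it arrives. We prevent this with a gadget that holds the trees back until the hubs are in place.

\subsection{The Construction}

Fix integers $d\ge1$ and $R\ge72$. Let $k$ be a large multiple of $R$ and let $s:=k/R$. Asymptotic notation in this section refers to $k\to\infty$, with $d$ and $R$ fixed. For each \emph{stage} $i\in\{0,\ldots,R-1\}$, let $b_i$ be the least integer with $2^{b_i-4}\ge4kR^i$, and put
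\[
 \beta_i:=k^{-1/R^{i+1}},\quad
 a_i:=\Bigl\lceil k(2/\beta_i)^{2^{b_i-1}}\Bigr\rceil,\quad
 m_i:=\Bigl\lceil\frac{4k\log k}{\beta_i}\Bigr\rceil,\quad
 g_i:=\bigl\lceil k(2/\beta_i)^{2k}\bigr\rceil .
\]
Then $2^{b_i-1}<64kR^i$. For large $k$ we also have $4\le b_0\le\cdots\le b_{R-1}<s$, $3\beta_{R-1}<1$, and $3\beta_{i-1}<\beta_i$ for $i\ge1$.

The \emph{types} of stage $i$ are the integers $c$ with $b_i<c\le(i+1)s$. The type of a vertex is the colour we would like it to receive. The \emph{floor} of type $c$ is
\[
 f_i(c):=\begin{cases}
   b_i+d\lfloor(c-b_i-1)/d\rfloor&\text{if $c\le is$,}\\
   c-1&\text{if $c>is$.}
 \end{cases}
\]
Thus $f_i(c)\ge b_i$ and $c-d\le f_i(c)<c$. The pieces used in stage $i$ are as follows.

\begin{itemize}[nosep]
\item The \emph{starter} of a vertex $v$ consists of $a_i$ copies of each of $T_1,\ldots,T_{b_i}$, all hanging from $v$. Their roots are the \emph{starter roots} of $v$. We do not count these among the children of $v$.
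\item An \emph{inner vertex} of type $c$ has a starter and, for each type $c'\le f_i(c)$, it has $m_i$ children that are inner vertices of type $c'$.
\item A \emph{hub} of type $c$ has a starter and, for each type $c'<c$, it has $m_i$ children that are inner vertices of type $c'$.
\end{itemize}
Each hub is thus the root of a finite tree. A \emph{group} of stage $i$ consists of two hubs of each type, together with their pairwise disjoint trees. We put one hub of each type on the \emph{left side} and the other on the \emph{right side}, and we let the sides alternate along the edges of each tree.

The graph $G_k$ has $g_0$ groups of stage $0$. For $i\ge1$, each group of stage $i-1$ is the \emph{parent group} of $g_i$ groups of stage $i$. All groups are vertex-disjoint. The only further edges are these: an inner vertex of type $c$ in a group of stage $i\ge1$ is joined, for each $c'$ with $f_i(c)<c'<c$, to the hub of type $c'$ on the opposite side in the parent group. This hub exists, because $f_i(c)<c'<c$ implies $b_{i-1}\le b_i<c'<is$.

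\begin{lem}\label{size}
The graph $G_k$ is bipartite and $d$-degenerate. For large $k$, it has at most $k^{(1/d+72/R)k}$ vertices.
\end{lem}

\begin{proof}
Every edge joins the two sides. Orient each tree edge towards the hub at the root of its tree, and each remaining edge towards the parent group. This orientation is acyclic, and every out-degree is at most $1+(d-1)$.

A vertex of stage $i$ together with its starter has at most
\[
 \sigma:=1+a_i2^{b_i}\le k^{64k/R}e^{O(k)}
\]
vertices. The function $f_i$ takes at most $k/d+s$ values, each on at most $d$ types. Say that a type has \emph{level} $j$ if its floor is the $j$th smallest of these values, and give the hubs one extra level on top. Children have smaller levels than their parents. So the largest size $n_j$ of a subtree whose root has level $j$ satisfies $n_j\le\sigma+dm_i\sum_{j'<j}n_{j'}$, which gives $n_j\le\sigma(dm_i+1)^{j-1}$.

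We have $dm_i+1\le k^{1+1/R+o(1)}$ and $(1+1/R)(1/d+1/R)\le1/d+3/R$. Hence each group has at most $k^{(1/d+67/R+o(1))k}$ vertices. Since $\sum_iR^{-(i+1)}\le2/R$, the number of groups is at most $R\prod_ig_i\le k^{4k/R}e^{O(k)}$. Multiplying these bounds proves the lemma.
\end{proof}

\subsection{The Likely Events}

For each type $c$ of stage $i$, define the time window
\[
 I_i(c):=\Bigl(\beta_i\bigl(1+\tfrac{c-1}{k}\bigr),\ \beta_i\bigl(1+\tfrac ck\bigr)\Bigr]\subseteq(\beta_i,2\beta_i].
\]
Recursively, a hub or inner vertex $v$ of stage $i$ is \emph{prepared} if
\begin{enumerate}[label=(P\arabic*),nosep]
\item for each $c\in\{1,\ldots,b_i\}$, some copy of $T_c$ in the starter of $v$ is sorted by time $\beta_i$; and
\item for each type $c'$ that occurs among the children of $v$, some child of type $c'$ is prepared and arrives in $I_i(c')$.
\end{enumerate}
A group of stage $i$ is \emph{successful} if each of its hubs is prepared and arrives in $(2\beta_i,3\beta_i]$. These definitions involve only arrival times, and not colours.

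\begin{lem}\label{events}
With probability $1-o(1)$, both of the following hold.
\begin{enumerate}[label=(E\arabic*),nosep]
\item There are successful groups $\Gamma_0,\ldots,\Gamma_{R-1}$ such that $\Gamma_{i-1}$ is the parent group of $\Gamma_i$ for each $i\ge1$.
\item For each $i\ge1$, every starter root of stage $i$ that arrives by time $3\beta_{i-1}$ has colour at most $b_i-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Whether $v$ is prepared depends only on the arrival times of the vertices strictly below $v$ in its tree. We claim that each $v$ is prepared with probability at least $1/2$. By Lemma~\ref{binomial}(a) and the choice of $a_i$, (P1) fails with probability at most $ke^{-k}$. By induction, each child of $v$ is prepared and arrives in its window with probability at least $\beta_i/(2k)$, independently of the other children. So (P2) fails with probability at most $k\exp(-m_i\beta_i/(2k))\le1/k$. This proves the claim.

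A group has at most $2k$ hubs. So a group of stage $i$ is successful with probability at least $(\beta_i/2)^{2k}$, independently of all other groups. Among $g_i$ such groups, none is successful with probability at most $e^{-k}$. Choosing $\Gamma_0,\Gamma_1,\ldots$ in turn shows that (E1) fails with probability at most $Re^{-k}$.

If a starter root of stage $i$ violates (E2) then, by Lemma~\ref{binomial}(c), at least $2^{b_i-4}$ of the at most $2^{b_i-1}$ vertices of its binomial tree arrive by time $3\beta_{i-1}$. For large $k$, this has probability at most
\[
 2^{2^{b_i-1}}(3\beta_{i-1})^{2^{b_i-4}}=(768\beta_{i-1})^{2^{b_i-4}}\le\bigl(\beta_{i-1}^{3/4}\bigr)^{4kR^i}=k^{-3k}.
\]
By Lemma~\ref{size} there are at most $k^{2k}$ starter roots, so (E2) fails with probability at most $k^{-k}$.
\end{proof}

\subsection{The Colours}

The rest of the argument is deterministic. Call a hub \emph{correct} if its colour equals its type. The first lemma says that the trees work as intended once the hubs they use are in place.

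\begin{lem}\label{work}
Let $\Gamma$ be a group of stage $i$. If $i\ge1$, assume that every hub of the parent group is correct and arrives before time $\beta_i$. Let $x$ be a prepared hub of $\Gamma$, of type $c$, that arrives after time $2\beta_i$. Then the set of colours on the children and starter roots of $x$ that arrive before $x$ is exactly $\{1,\ldots,c-1\}$.
\end{lem}

\begin{proof}
Let $v$ be an inner vertex of $\Gamma$, of type $c'$, that arrives before its parent. We show by induction on $c'$ that $\varphi(v)\le c'$, with equality if $v$ is prepared and arrives in $I_i(c')$.

The earlier neighbours of $v$ are of three kinds. Its earlier starter roots have colours at most $b_i$, by Lemma~\ref{binomial}(b). Its earlier children have colours at most $f_i(c')$, by induction. The hubs of the parent group adjacent to it have colours $f_i(c')+1,\ldots,c'-1$. Hence $\varphi(v)\le c'$.

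Now suppose that $v$ is prepared and arrives in $I_i(c')$. The starter roots given by (P1), the children given by (P2), and the hubs of the parent group all arrive before $v$. They supply the colours $1,\ldots,b_i$, the colours $b_i+1,\ldots,f_i(c')$, and the colours $f_i(c')+1,\ldots,c'-1$, respectively. So $\varphi(v)=c'$, which completes the induction.

It follows that every earlier child or starter root of $x$ has colour less than $c$. Those given by (P1) and (P2) arrive before $x$ and supply all the colours $1,\ldots,c-1$.
\end{proof}

The second lemma says that the trees cannot take the colour of a hub prematurely.

\begin{lem}\label{hold}
Assume (E2). Let $\Gamma$ be a group of stage $i\ge1$ and let $t\le3\beta_{i-1}$. Assume that every hub of the parent group that arrives before time $t$ is correct. If a vertex of $\Gamma$ arrives before time $t$ and is adjacent to a hub of type $c$ in the parent group, then its colour is less than $c$.
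\end{lem}

\begin{proof}
If $d=1$ there are no edges between groups, so let $d\ge2$. We show by induction on $c'$ that every inner vertex $v$ of $\Gamma$ of type $c'\le is$ that arrives before time $t$ has $\varphi(v)\le f$, where $f:=f_i(c')$. Consider the earlier neighbours of $v$.
\begin{itemize}[nosep]
\item A starter root has colour at most $b_i-2\le f-2$, by (E2).
\item A child has type at most $f$, and hence floor at most $f-d$. By induction its colour is at most $f-2$.
\item A hub of the parent group is correct, so its colour exceeds $f$.
\end{itemize}
The only other neighbour of $v$ is its parent, which can block at most one of the colours $f-1$ and $f$. So $\varphi(v)\le f$.

A vertex of $\Gamma$ adjacent to a hub of type $c$ in the parent group is an inner vertex whose type $c'$ satisfies $c'\le is$ and $f_i(c')<c$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degenerate} (lower bound)]
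Assume (E1) and (E2). We show by induction on $i$ that every hub of $\Gamma_i$ is correct. Suppose otherwise, and let $x$ be the first incorrect hub of $\Gamma_i$ to arrive. Let $c$ be its type.

If $i\ge1$, the hubs of $\Gamma_{i-1}$ are correct and arrive by time $3\beta_{i-1}<\beta_i$. So Lemma~\ref{work} applies, and the earlier neighbours of $x$ in $\Gamma_i$ carry exactly the colours $1,\ldots,c-1$. Any other neighbour of $x$ lies in a group whose parent group is $\Gamma_i$. Lemma~\ref{hold}, applied to that group with $t:=\tau(x)\le3\beta_i$, shows that such a neighbour has colour less than $c$ if it arrives before $x$. Hence $\varphi(x)=c$, a contradiction.

The group $\Gamma_{R-1}$ has a hub of type $Rs=k$. By Lemma~\ref{events}, $\FF(G_k)\ge k$ with probability $1-o(1)$. Given a large $n$, let $k$ be the largest multiple of $R$ with $k^{(1/d+72/R)k}\le n$, and add isolated vertices to $G_k$ to obtain an $n$-vertex graph $G$. By Lemma~\ref{size}, $G$ is bipartite and $d$-degenerate, and
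\[
 \E[\FF(G)]\ge(1-o(1))k=(1-o(1))\frac{L(n)}{1/d+72/R}.
\]
Since $R$ can be arbitrarily large, the lower bound follows.
\end{proof}

\section{Upper Bounds}\label{upper}

\subsection{Degenerate Graphs}

We begin with the upper bound in Theorem~\ref{degenerate}. It is short, and it shows what has to be improved to obtain Theorem~\ref{tail}.

\begin{proof}[Proof of Theorem~\ref{degenerate} (upper bound)]
Fix an orientation of $G$ with out-degrees at most $d$. Suppose that $\FF(G)\ge d\ell+2$ for an integer $\ell\ge 1$, and let $u_0$ have colour $d\ell+2$. By Observation~\ref{witness}, $u_0$ has earlier neighbours of each of the $d+1$ colours just below its own. One of them, $u_1$, is an in-neighbour of $u_0$.

For $1\le i<\ell$, one out-neighbour of $u_i$ is $u_{i-1}$, which has a larger colour. So one of the $d$ colours just below $\varphi(u_i)$ appears on an earlier in-neighbour $u_{i+1}$ of $u_i$. These $d$ colours are positive because, inductively, $\varphi(u_i)\ge d(\ell-i)+1$.

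Thus $u_\ell,\ldots,u_0$ is a directed path whose vertices arrive in order. There are at most $nd^\ell$ directed paths of length $\ell$, so
\[
 \Pr[\FF(G)\ge d\ell+2]\le\frac{nd^\ell}{(\ell+1)!}\le n\left(\frac{ed}{\ell}\right)^{\ell}.
\]
Apply Observation~\ref{expectation} to $X:=\max\{0,\lfloor(\FF(G)-2)/d\rfloor\}$, with $\lambda:=\log(L(n)/(ed))=(1-o(1))\log\log n$. Since $\FF(G)\le dX+d+1$, we obtain $\E[\FF(G)]\le(d+o(1))L(n)$.
\end{proof}

\subsection{Graphs with an Excluded Subdivision}

The path in the preceding proof skips colours, and the skipped colours appear on out-neighbours of the path. If these out-neighbours arrive at about the same time as the nearby path vertices, then they too can be included in the union bound, and no colour is wasted. The difficulty is that they may arrive much earlier, as the hubs of Section~\ref{lower} do.

When we meet such an early vertex, we abandon the path and continue from that vertex. Each such jump moves a noticeable distance back in time, so jumps are rare. For the union bound, however, we must be able to retrace a jump: the early vertex has to determine, up to a limited number of choices, where we came from.

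\subsubsection{Limits on Sharing}

The following lemma shows that this is possible for all but $h-1$ of the vertices that we might jump to. It is essential that the number of exceptions does not depend on $M$. The greedy step in the proof, in which each set either contributes a new edge or has a clique as its neighbourhood, is a standard device in kernelization; see, for example, \cite{Gajarsky}.

\begin{lem}\label{sharing}
Let $G$ contain no subdivision of $K_h$, let $M\ge1$ be an integer, and let $w:=\wcol_{4M}(G)$. Let $(Y_y:y\in J)$ be a finite family of non-empty vertex sets, each inducing a connected subgraph of diameter at most $2M$, such that each vertex belongs to at most $\kappa$ of them. Then there are sets $E_y$ $(y\in J)$, each of size at most $h-1$, such that for every vertex $x$,
\[
 |\{y\in J: x\in N[Y_y]\setminus E_y\}|\le3d_h\kappa w^2 .
\]
\end{lem}

\begin{proof}
Fix an order $\prec$ that attains $w$, and let $W(v)$ be the set of vertices weakly $4M$-reachable from $v$. Let $\mu_y$ be the $\prec$-minimum vertex of $Y_y$. For any vertex $v$, at most $\kappa w$ indices $y$ have $\mu_y\in W(v)$. Put $A_y:=\{x\in N[Y_y]:x\prec\mu_y\}$. We record three facts.
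\begin{enumerate}[label=(\roman*),nosep]
\item $A_y\subseteq W(\mu_y)$, so $|A_y|\le w$.
\item If $x\in N[Y_y]\setminus A_y$, then $\mu_y\in W(x)$. For a given $x$, this happens for at most $\kappa w$ indices $y$.
\item $J$ can be split into $\kappa w$ classes so that the sets $Y_y$ in each class are pairwise disjoint. Indeed, if $Y_y$ meets $Y_{y'}$ and $\mu_{y'}\preceq\mu_y$, then $\mu_{y'}\in W(\mu_y)$. So we can assign classes greedily in increasing order of $\mu_y$.
\end{enumerate}

Call $(y,x)$ an \emph{incidence} if $x\in A_y$, and put $z:=\kappa w+d_h\kappa w^2$. We claim that, for all $S\subseteq J$ and $Q\subseteq V(G)$, the number of incidences in $S\times Q$ is at most
\begin{equation}\label{hall}
 (h-1)|S|+z|Q|.
\end{equation}
At most $\kappa|Q|$ of the sets $Y_y$ meet $Q$. By (i), they account for at most $\kappa w|Q|$ incidences.

Now fix one class from (iii), and consider the indices $y\in S$ in this class for which $Y_y\cap Q=\emptyset$. Start with the edgeless graph $F$ on $Q$ and process these indices one at a time. If $A_y\cap Q$ contains two vertices that are not adjacent in $F$, add an edge between one such pair. This edge can be realized by a path of $G$ whose interior lies in $Y_y$. The sets $Y_y$ are pairwise disjoint and avoid $Q$, so $G$ contains a subdivision of $F$. Hence $F$ contains no subdivision of $K_h$, and it has at most $d_h|Q|$ edges.

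The indices that added an edge therefore account for at most $d_hw|Q|$ incidences. For every other index, $A_y\cap Q$ is a clique of $F$, and so has size at most $h-1$. Summing over the $\kappa w$ classes proves \eqref{hall}.

Give each index $h-1$ slots and each vertex $z$ slots. By \eqref{hall} and Hall's Theorem, the incidences can be assigned to distinct slots so that each $(y,x)$ receives a slot of $y$ or a slot of $x$. Let $E_y$ be the set of vertices $x$ for which $(y,x)$ receives a slot of $y$. Then $|E_y|\le h-1$, and each vertex lies in $A_y\setminus E_y$ for at most $z$ indices $y$. Together with (ii), this gives the bound $z+\kappa w\le3d_h\kappa w^2$.
\end{proof}

\subsubsection{The Union Bound}

The next lemma extracts a piece of the path from the degenerate case, together with the vertices that supply its skipped colours.

\begin{lem}\label{block}
Let $G$ be oriented with out-degrees at most $d$, let $M\ge1$ be an integer, and let $y$ be a vertex with $\varphi(y)>(d+1)M$. Then there are a directed path $u_M,\ldots,u_0$ ending at $u_0=y$ and a set $Z\subseteq V(G)$ such that
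\begin{enumerate}[label=(B\arabic*),nosep]
\item $Z$ consists of one vertex of each colour $\varphi(u_M)+1,\ldots,\varphi(y)$, and $M\le|Z|\le(d+1)M$;
\item each vertex of $Z$ is one of $u_0,\ldots,u_{M-1}$ or an out-neighbour of one of them; and
\item no vertex of $Z\cup\{u_M\}$ arrives after $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $i<M$ and that we have found $u_i$ with $\varphi(u_i)\ge\varphi(y)-i(d+1)>d+1$. By Observation~\ref{witness}, we can choose one earlier neighbour of $u_i$ of each smaller colour. Let $u_{i+1}$ be the chosen in-neighbour of largest colour. At most $d$ of the chosen vertices are out-neighbours, so $u_{i+1}$ exists and $1\le\varphi(u_i)-\varphi(u_{i+1})\le d+1$. Add to $Z$ the vertex $u_i$ and the chosen neighbours whose colours exceed $\varphi(u_{i+1})$. All of these neighbours are out-neighbours of $u_i$. After $M$ iterations, (B1)--(B3) hold.
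\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
All implied constants in this proof are absolute. Put
\[
 d:=d_h,\qquad M:=h\lceil\log k\rceil,\qquad q:=\left\lfloor\frac{k}{(d+1)M^2}\right\rfloor .
\]
Then $d\le M^{O(1)}$ and $M\le(h\log k)^2$, so it suffices to prove that $\Pr[\FF(G)\ge k]\le nM^{O(k)}k^{-k}$. If $q=0$ then $k\le M^{O(1)}$ and this is trivial. So assume $q\ge1$, in which case $q\ge k/(2(d+1)M^2)$.

\medskip\noindent\emph{Preparation.}
The following choices do not depend on the arrival times. Fix an orientation of $G$ with out-degrees at most $d$. For each $y\in V(G)$, let $Y_y$ be the set of vertices that have a directed path of length at most $M$ to $y$. Then $G[Y_y]$ is connected with diameter at most $2M$, and each vertex lies in at most $\kappa:=(d+1)^M$ of these sets. Take the sets $E_y$ given by Lemma~\ref{sharing}, and define
\[
 D(x):=\{y\in V(G):x\in N[Y_y]\setminus E_y\}.
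\]
By Lemmas~\ref{sharing} and~\ref{wcol}, $|D(x)|\le M^{O(M^2)}$ for every vertex $x$.

\medskip\noindent\emph{The descent.}
Suppose that $\FF(G)\ge k$, and let $y_1$ be a vertex of colour $k$. As long as $\varphi(y_j)>(d+1)M$, we perform \emph{round} $j$. We apply Lemma~\ref{block} to $y_j$, obtaining a path $u_M,\ldots,u_0$ and a set $Z$, and we distinguish two cases.
\begin{itemize}
\item If some $x\in Z\setminus E_{y_j}$ has $\tau(x)<\tau(y_j)-1/q$, the round is a \emph{jump}. We set $y_{j+1}:=x$ and $U_j:=\emptyset$. By (B2), $x\in N[Y_{y_j}]$, so $y_j\in D(y_{j+1})$.
\item Otherwise the round is a \emph{step}. We set $y_{j+1}:=u_M$ and $U_j:=Z\setminus E_{y_j}$.
\end{itemize}
Let $r$ be the number of rounds, and put $k_j:=\varphi(y_j)$. Both $k_j$ and $\tau(y_j)$ strictly decrease with $j$, so $r\le k$. Each jump decreases $\tau(y_j)$ by more than $1/q$, so there are at most $q$ jumps. Each step decreases $k_j$ by at least $M$, so there are at most $k/M$ steps.

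The vertices of $U_j$ have distinct colours in $(k_{j+1},k_j]$, so the sets $U_j$ are pairwise disjoint. We count the colours in $\{1,\ldots,k\}$ that do not appear on $\bigcup_jU_j$. Each step misses at most $h-1$ colours, each jump misses at most $(d+1)M$, and at most $(d+1)M$ colours remain after the last round. Since $(q+1)(d+1)M\le2k/M$,
\begin{equation}\label{many}
 k\ \ge\ \sum_{j=1}^r|U_j|\ \ge\ k-\frac{(h+1)k}{M}\ \ge\ k-\frac{2k}{\log k}.
\end{equation}

Let $t_j:=\lceil q\tau(y_j)\rceil$. Then $q\ge t_1\ge\cdots\ge t_r\ge1$. By (B3) and the definition of a step,
\begin{equation}\label{windows}
 \frac{t_j-2}{q}\le\tau(x)\le\frac{t_j}{q}\qquad\text{for all $j\in\{1,\ldots,r\}$ and all $x\in U_j$.}
\end{equation}

\medskip\noindent\emph{Counting outcomes.}
We bound the number of sequences $(U_j,t_j)_{j=1}^r$ that the descent can produce, over all choices of arrival times. There are at most $2^k$ choices for the decreasing sequence $k_1,\ldots,k_{r+1}$, at most $2^k$ choices for which rounds are jumps, at most $2^{k+q}\le4^k$ choices for the monotone sequence $t_1,\ldots,t_r$, and $n$ choices for $y_{r+1}$. We then reconstruct the rounds in reverse order.
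\begin{itemize}
\item If round $j$ is a jump, then $y_j\in D(y_{j+1})$. Since $q\le k/M^2$, the jumps together contribute a factor of at most $M^{O(M^2q)}=M^{O(k)}$.
\item If round $j$ is a step, there are at most $d^M\le d^{k_j-k_{j+1}}$ choices for the directed path from $y_{j+1}$ to $y_j$. By (B1) and (B2), $U_j$ consists of at most $k_j-k_{j+1}$ elements of a set of at most $(d+1)M$ vertices determined by this path. This leaves at most $((d+1)M+1)^{k_j-k_{j+1}}$ choices for $U_j$. The steps together contribute a factor of at most $M^{O(k)}$.
\end{itemize}
So there are at most $nM^{O(k)}$ possible sequences.

Fix one of them, and let $u:=\sum_j|U_j|$. Its sets $U_j$ are pairwise disjoint and satisfy \eqref{many}. The probability that the arrival times satisfy \eqref{windows} for this sequence is therefore at most
\[
 \left(\frac2q\right)^{u}\le\bigl(4(d+1)M^2\bigr)^{k}\,k^{-u}\le M^{O(k)}e^{2k}k^{-k}.
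\]
A union bound over all the sequences gives $\Pr[\FF(G)\ge k]\le nM^{O(k)}k^{-k}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $h\ge3$ and that $n$ is large. The function $\log k-C\log\log k$ is increasing for $k\ge L(n)$. So, for all such $k$,
\[
 \log k-C\log(h\log k)\ \ge\ \lambda:=\log\log n-(C+1)\log\log\log n-C\log h .
\]
Since $h=(\log n)^{o(1)}$, we have $\lambda=(1-o(1))\log\log n$. By Theorem~\ref{tail} and Observation~\ref{expectation},
\begin{equation}\label{error}
 \E[\FF(G)]\le\frac{\log n}{\lambda}+2=\left(1+O\!\left(\frac{\log h+\log\log\log n}{\log\log n}\right)\right)L(n)=(1+o(1))L(n).
\end{equation}
Planar graphs contain no subdivision of $K_5$, and graphs of treewidth at most $t$ contain no subdivision of $K_{t+2}$. Both classes contain all forests, so the matching lower bounds follow from Theorem~\ref{forests}, or from the case $d=1$ of Theorem~\ref{degenerate}.
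\end{proof}

\section{Discussion}\label{discussion}

We have determined, including the leading constant, the worst-case expected number of colours used by random-order First-Fit on planar graphs, on graphs of bounded treewidth, and on $d$-degenerate graphs for fixed $d$. Two questions about growing parameters remain.

First, the estimate \eqref{error} gives leading constant $1$ only when $h=(\log n)^{o(1)}$. What is the correct constant for graphs of treewidth $(\log n)^\gamma$, where $0<\gamma<1$?

Second, the construction in Section~\ref{lower} loses factors of $e^{\Theta(k)}$ in its size. These are negligible for fixed $d$, but not once $d$ has order $\log\log n$. For how large a function $d=d(n)$ can $d$-degenerate graphs force $\Omega(d\log n/\log\log n)$ colours in random order?

\end{document}
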